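\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qstn}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Cn}{\mathcal{C}_{0}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\brkt}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[Short-time estimates and non-dilatability]{Short-time estimates and non-dilatable families of $\Cn$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A20, 47D06}

\begin{abstract}
We give a short elementary proof that three or more commuting contractive $\Cn$-semigroups with bounded generators need not have a simultaneous unitary dilation. The counter-example consists of explicit $4\times4$ matrices, and the argument rests on Pythagoras' theorem and a telescoping sum. In contrast to the proofs of Dahya (2023) and Shamovich--Vinnikov (2017), it uses no interpolation, approximation or cogenerators, and it does not reduce the problem to Parrott's theorem. As an application, we show directly that for $d\geq3$ the dilatable $d$-parameter semigroups on an infinite-dimensional Hilbert space are nowhere dense.
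\end{abstract}

\maketitle

\section{Introduction}

A dilation exhibits a dissipative system as a compression of a conservative one. In discrete time, two commuting contractions always dilate to commuting unitaries (And\^{o} \cite{Ando}), whereas three need not (Parrott \cite{Parrott}). In continuous time the threshold is the same. S\l{}oci\'{n}ski \cite{Slocinski} proved the positive result for pairs of semigroups, and Dahya \cite[Theorem~1.5]{Dahya} obtained non-dilatable families of any larger size, with bounded generators. A counter-example is also contained in earlier work of Shamovich and Vinnikov \cite[\S6]{SV}.

Both proofs of the negative result transfer the problem to discrete time and then invoke Parrott's theorem. In this paper we stay in continuous time and obtain a contradiction from the behaviour of two vectors near $t=0$.

\subsection{Definitions and main problem}

Let $\{T_i\}_{i\in\II}$ be contractive $\Cn$-semigroups on a Hilbert space $\HH$ which \emph{commute}, \emph{i.e.} $T_i(s)T_j(t)=T_j(t)T_i(s)$ for all $i,j\in\II$ and $s,t\geq0$. A \emph{simultaneous unitary dilation} consists of commuting strongly continuous unitary groups $\{U_i\}_{i\in\II}$ on a Hilbert space $\HH'$ and an isometry $r\colon\HH\to\HH'$ with
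\[
\prod_{i\in\II}T_i(t_i)=r^{\ast}\Big(\prod_{i\in\II}U_i(t_i)\Big)r
\]
whenever the $t_i$ are non-negative and only finitely many are non-zero. We always identify $\HH$ with $r\HH$.

\begin{qstn}\label{qstn:main}
Must such a dilation exist when $|\II|\geq3$?
\end{qstn}

Only part of the definition will be needed. By a \emph{marginal dilation} of $\{T_i\}_{i\in\II}$ we mean commuting semigroups of isometries $\{U_i\}_{i\in\II}$ on a Hilbert space $\HH'\supseteq\HH$, not assumed to be continuous, such that
\begin{equation}\label{eq:marginal}
\brkt{U_i(t)\xi}{\eta}=\brkt{T_i(t)\xi}{\eta}
\qquad(i\in\II,\ t\geq0,\ \xi,\eta\in\HH).
\end{equation}
Every simultaneous unitary dilation, restricted to $t\geq0$, is a marginal dilation. Moreover, a marginal dilation of a direct sum of families is a marginal dilation of each summand.

\subsection{Summary of main results}

Our aim is a simple proof of the following answer to Question~\ref{qstn:main}. For infinite-dimensional $\HH$ it is exactly \cite[Theorem~1.5]{Dahya}.

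\begin{thm}[Non-dilatable families]\label{thm:main}
Suppose that $|\II|\geq3$ and $\dim\HH\geq4$. Then $\HH$ carries a commuting family $\{T_i\}_{i\in\II}$ of contractive $\Cn$-semigroups with bounded generators which has no marginal dilation, and hence no simultaneous unitary dilation.
\end{thm}

The proof is given in \S\ref{sec:proof} and relies on no result from dilation theory.

\begin{rem}[Earlier proofs]\label{rem:earlier}
In \cite{Dahya}, Parrott's triple is embedded into semigroups by a multi-parameter version of the Bhat--Skeide interpolation \cite{BS}. Bounded generators are then obtained from Yosida approximants, together with the theorem that dilatability is equivalent to weak unitary approximability \cite{DahyaApprox}.

The shortest earlier route known to us is that of \cite[\S6]{SV}, where it serves to show that commuting dissipative operators can lack the `dissipative embedding property'. There Parrott's matrices are taken as the \emph{cogenerators} of three semigroups. Given a dilation, one passes to the cogenerators of the dilating groups and uses the Sz.-Nagy--Foia\c{s} theory \cite[Chapter~III]{SzNF} to see that these are unitary, commute, and dilate the original cogenerators. This contradicts Parrott's theorem. The proof below needs neither the passage to cogenerators nor Parrott's theorem. In particular, no generator, resolvent, integral or functional calculus of the dilating groups occurs in it.
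\end{rem}

In \S\ref{sec:residuality} we deduce a genericity statement. Let $X$ be the set of commuting families $T=\{T_i\}_{i=1}^{d}$ of contractive $\Cn$-semigroups on $\HH$, and write $T(\mathbf{t})=\prod_{i=1}^{d}T_i(t_i)$. As in \cite{Dahya}, convergence in $X$ means that for all $\xi,\eta\in\HH$ the functions $\mathbf{t}\mapsto\brkt{T(\mathbf{t})\xi}{\eta}$ converge uniformly on compact subsets of $\RR_{\geq0}^{d}$.

\begin{cor}\label{cor:generic}
If $d\geq3$ and $\HH$ is infinite-dimensional, then the families with a simultaneous unitary dilation form a nowhere dense subset of $X$.
\end{cor}

Since unitary families are dilatable, this recovers \cite[Corollary~1.7(b)]{Dahya}.

\subsection{Notation}

\begin{itemize}
\item $\Id$ is the identity operator and $e_1,\ldots,e_4$ is the standard basis of $\CC^4$.
\item $E_{jk}$ is the matrix which sends $e_k$ to $e_j$ and the other basis vectors to $0$.
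\item The symbols $O(\cdot)$ and $o(\cdot)$ refer to $t\to0^{+}$. For vectors they are meant in norm.
\end{itemize}

\section{Short-time estimates and non-dilatability}\label{sec:proof}

We first write down three semigroups on $\CC^4$ and then show that they cannot be dilated.

\subsection{Construction of the semigroups}

Set
\[
S_1:=E_{21},\qquad S_2:=E_{21}+E_{43},\qquad S_3:=E_{23}.
\]
Since $S_iS_j=0$ for all $i,j$, the formula
\begin{equation}\label{eq:example}
T_i(t):=e^{t(2S_i-\Id)}=e^{-t}(\Id+2tS_i)
\end{equation}
defines three commuting $\Cn$-semigroups. Each $S_i+S_i^{\ast}$ swaps some basis vectors in pairs and annihilates the rest, so it has norm $1$. Hence
\[
\tfrac{d}{dt}\norm{T_i(t)\xi}^2=2\brkt{(S_i+S_i^{\ast}-\Id)T_i(t)\xi}{T_i(t)\xi}\leq0
\]
for all $\xi\in\CC^4$, and the $T_i$ are contractive.

\subsection{Non-dilatability}

\begin{prop}\label{prop:triple}
The semigroups in \eqref{eq:example} have no marginal dilation.
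\end{prop}

\begin{proof}
Suppose that $\{U_i\}_{i=1}^{3}$ is one. Put $v_1=v_2:=e_1+e_2$ and $v_3:=e_3+e_2$, so that $S_iv_i=e_2$ for each $i$. By \eqref{eq:marginal}, the orthogonal projection of $U_i(t)v_i$ onto $\CC^4$ is $T_i(t)v_i=e^{-t}(v_i+2te_2)$. Pythagoras' theorem and the Taylor expansion of $e^{2t}$ give
\[
\norm{U_i(t)v_i-T_i(t)v_i}^2
=\norm{v_i}^2-\norm{T_i(t)v_i}^2
=2-2e^{-2t}(1+2t+2t^2)=O(t^3).
\]
Thus
\begin{equation}\label{eq:short}
U_i(t)v_i=e^{-t}(v_i+2te_2)+o(t)\qquad(i=1,2,3).
\end{equation}

Let $C:=U_2(1)-U_1(1)$. Commuting isometries $V,W$ satisfy $W^n-V^n=\sum_{k=0}^{n-1}W^kV^{n-1-k}(W-V)$. As $v_1=v_2$, this and \eqref{eq:short} yield
\[
\norm{Cv_1}\leq n\,\norm{U_2(\tfrac1n)v_2-U_1(\tfrac1n)v_1}\longrightarrow0
\qquad(n\to\infty),
\]
so $Cv_1=0$. Since $C$ is bounded and commutes with every $U_i(t)$, applying it to \eqref{eq:short} gives
\[
U_i(t)Cv_i=e^{-t}(Cv_i+2t\,Ce_2)+o(t).
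\]
For $i=1$ this reads $2te^{-t}Ce_2=o(t)$, so $Ce_2=0$. For $i=3$, taking norms now gives $\norm{Cv_3}=e^{-t}\norm{Cv_3}+o(t)$, so $Cv_3=0$. Therefore $Ce_3=Cv_3-Ce_2=0$. This is impossible, since by \eqref{eq:marginal}
\[
\brkt{Ce_3}{e_4}=\brkt{(T_2(1)-T_1(1))e_3}{e_4}=2e^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\{1,2,3\}\subseteq\II$ and $\HH=\CC^4\oplus\HH_0$. For $i\in\{1,2,3\}$ take the semigroup $T_i(\cdot)\oplus\Id$, with $T_i$ as in \eqref{eq:example}. For all other indices take the constant semigroup $\Id$. These semigroups commute, are contractive, and have bounded generators. A marginal dilation of this family would contain one of the triple \eqref{eq:example}, contrary to Proposition~\ref{prop:triple}.
\end{proof}

\begin{rem}[Origin of the ingredients]
The $S_i$ have the square-zero block form introduced by Parrott \cite{Parrott}, and $T_i$ has cogenerator $-S_i$. So the example is a variant of the one in \cite{SV}, and the contribution of this paper is the argument. Parrott's proof starts from the fact that a contraction agrees with any isometric dilation on the vectors whose norm it preserves. Our $T_i(t)$ preserve the norm of no non-zero vector for $t>0$, and \eqref{eq:short} is an infinitesimal substitute for that fact. Propagating a relation between the dilating operators by commutativity is familiar from discrete counter-examples (\emph{cf.} \cite{Parrott,CD}), and the telescoping estimate is the one used to prove the Lie product formula.
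\end{rem}

\section{Residuality}\label{sec:residuality}

Because marginal dilations are not required to be continuous, their existence passes to limits by a standard ultraproduct argument. We combine this with the direct sum device of \cite[\S3.1]{Dahya}.

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $D\subseteq X$ consist of the families with a marginal dilation. It suffices to show that $D$ is closed and has empty interior.

\smallskip
\noindent\textbf{Closedness:}
Let $(T^{(\alpha)})_{\alpha\in\Lambda}$ be a net in $D$ converging to $T\in X$, and choose marginal dilations $\{U_i^{(\alpha)}\}_{i=1}^{d}$ on spaces $\HH_\alpha\supseteq\HH$. Fix an ultrafilter $\omega$ on $\Lambda$ containing all tails. Equip the bounded families $(\xi_\alpha)_\alpha$, where $\xi_\alpha\in\HH_\alpha$, with the semi-inner product $\lim_\omega\brkt{\xi_\alpha}{\eta_\alpha}$. Factoring out null vectors and completing gives a Hilbert space $\HH'$, which contains $\HH$ as the constant families. Acting co-ordinatewise, the $U_i^{(\alpha)}$ induce commuting semigroups of isometries $U_i$ on $\HH'$. For $\xi,\eta\in\HH$ we have
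\[
\brkt{U_i(t)\xi}{\eta}=\lim_\omega\brkt{T_i^{(\alpha)}(t)\xi}{\eta}=\brkt{T_i(t)\xi}{\eta}.
\]
Hence $T\in D$.

\smallskip
\noindent\textbf{Empty interior:}
Let $T\in X$. Any basic neighbourhood of $T$ involves only vectors from some finite-dimensional subspace $F\subseteq\HH$. By Theorem~\ref{thm:main} there is a commuting family $\tilde T$ of $d$ contractive $\Cn$-semigroups on $\CC^4$ with no marginal dilation. As $\HH$ is infinite-dimensional, there is a unitary $w\colon\HH\oplus\CC^4\to\HH$ with $w(\xi\oplus0)=\xi$ for $\xi\in F$. The family $T':=w(T\oplus\tilde T)w^{\ast}\in X$ satisfies
\[
\brkt{T'(\mathbf{t})\xi}{\eta}=\brkt{T(\mathbf{t})\xi}{\eta}
\qquad(\mathbf{t}\in\RR_{\geq0}^{d},\ \xi,\eta\in F),
\]
so it lies in the given neighbourhood. It has a copy of $\tilde T$ as a direct summand, so it does not lie in $D$.
\end{proof}

\end{document}
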